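\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[titletoc,title]{appendix}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{assumptions}{Assumptions}
\newcommand{\E}{\mathbb E}
\newcommand{\tE}{\tilde{\mathbb E}}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathcal Q}
\newcommand{\B}{\mathcal B}
\newcommand{\mf}{\mathfrak}
\newcommand{\cg}{c_{\mathsf g}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\as}[1]{\texttt{#1}}
\setlist[enumerate]{label=(\roman*)}

\begin{document}
\title{Convergence Rates for Fréchet Means in Hadamard Spaces without Entropy Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
For a random variable $Y$ in a Hadamard space and a convex, strictly increasing function $\tau$, let $m$ minimize $q\mapsto\E[\tau(d(Y,q))]$. Suppose that this function grows at least like $d(m,q)^\gamma$ near $m$, where $\gamma>1$. Under a quadruple inequality, a moment condition, and an entropy condition, Schötz showed that the empirical minimizer converges at the rate $n^{-1/(2(\gamma-1))}$. We determine the rate when the entropy condition is dropped. It is unchanged for $\gamma\geq2$, and it is $n^{-\gamma/(4(\gamma-1))}$ for $\gamma<2$. The second rate is optimal for every $\tau$, including the classical Fréchet mean. The bounds are nonasymptotic and cover the median. They rest on a dimension-free bound for the minimal value of the empirical objective, which holds for every convex cost function.

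\tableofcontents

\section{Introduction}
Let $(\Q,d)$ be a Hadamard space, $Y$ a $\Q$-valued random variable, and $\tau\colon[0,\infty)\to\R$ convex and strictly increasing. A minimizer $m$ of $F(q)=\E[\tau(d(Y,q))]$ is a \emph{transformed Fréchet mean}. Examples are the classical Fréchet mean, $\tau(x)=x^2$, the median, $\tau(x)=x$, power means, and Huber means. We estimate $m$ by a minimizer $m_n$ of the average $F_n$ of $\tau(d(Y_i,\cdot))$ over $n$ independent copies of $Y$.

The main theorem of \cite{Sch19} bounds the error of such estimators. It assumes a quadruple inequality, a finite moment $\mf M(\zeta)$, and two further conditions, which in this setting read
\begin{align*}
 \as{Growth}\colon&\quad F(q)-F(m)\geq\cg\, d(m,q)^\gamma\quad\text{with }\gamma>1,\\
 \as{Entropy}\colon&\quad \sqrt{\log N(\mathrm B_\delta(m),r)}\leq c_{\mathsf e}(\delta/r)^\beta\quad\text{for all }\delta,r>0.
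\end{align*}
Here $N(\mathrm B_\delta(m),r)$ is the number of balls of radius $r$ needed to cover the closed ball $\mathrm B_\delta(m)$. The conclusion \cite[Theorem 1, Corollary 5]{Sch19} is
\begin{equation}\label{eq:old}
 \PP\big(d(m,m_n)\geq s\big)\leq c\,\mf M(\zeta)\big(\eta_{\beta,n}\,s^{-(\gamma-1)}\big)^{\zeta},
\end{equation}
where $\eta_{\beta,n}$ equals $n^{-1/2}$ for $\beta<1$, $n^{-1/2}\log(n+1)$ for $\beta=1$, and $n^{-1/(2\beta)}$ for $\beta>1$. Related bounds for bounded spaces are in \cite{ALP20}. \as{Entropy} fails in infinite-dimensional Hilbert spaces, and already in a tree with infinitely many branches at $m$.

Later work removes \as{Entropy} at the parametric rate $n^{-1/2}$. For $\tau(x)=x^2$, this is done in \cite{LPRS23} under a lower curvature bound, and in \cite{Esc24,BS25} for all Hadamard spaces by a stability argument. Sharp constants and extensions to weights, dependence, and positive curvature are given in \cite{Sch26,RS26,BBS26}.

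The work closest to ours is \cite{Sch25b}. It obtains the parametric rate in all Hadamard spaces for transformations with concave derivative. For the median, it assumes that $Y$ is not concentrated on a so-called bow tie, which excludes distributions on a geodesic. It also proves faster rates under a small ball condition, but only in finite dimension. These entropy-free results use curvature of the \emph{empirical} objective. We know of none that turns \as{Growth}, a condition on the population alone, into the corresponding rate.

In stochastic convex optimization, empirical minimizers can be inconsistent in infinite dimension \cite{SSSS10,Fel16}. The rates under growth conditions in \cite{LZ18} depend on the dimension, and the entropy-free bounds in \cite{LT24} use strong convexity or regularization.

\subsection{Our Contribution}
We find out what becomes of \eqref{eq:old} without \as{Entropy}, for all $\gamma>1$ and all $\tau$.
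\begin{enumerate}[label=(\alph*)]
\item For every convex cost function, $F_n(m)-F_n(m_n)$ is at most of order $n^{-\gamma/(2(\gamma-1))}$, as it is on the real line (Theorem \ref{thm:abs}).
\item For $\gamma\geq2$, the bound \eqref{eq:old} holds with $\eta_{\beta,n}=n^{-1/2}$ in every separable Hadamard space. For $\gamma<2$, it holds after replacing $d$ by $\min(d,d^{2/\gamma})$. Thus
\begin{equation}\label{eq:rate}
 d(m,m_n)=\mathbf O_{\PP}(r_n),\qquad
 r_n=\begin{cases}n^{-\frac1{2(\gamma-1)}}&\text{for }\gamma\geq2,\\[2pt] n^{-\frac{\gamma}{4(\gamma-1)}}&\text{for }1<\gamma\leq2.\end{cases}
\end{equation}
We also obtain lighter tails than \eqref{eq:old}, and rates in expectation (Theorem \ref{thm:main}, Corollaries \ref{cor:tail} and \ref{cor:exp}).
\item The rate \eqref{eq:rate} is optimal. In particular, \eqref{eq:old} is false without \as{Entropy} when $\gamma<2$, even for $\tau(x)=x^2$ (Theorem \ref{thm:low}).
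\end{enumerate}
For comparison, the stability argument for $\tau(x)=x^2$ gives $\E[F(m_n)-F(m)]=\mathbf O(1/n)$, which \as{Growth} converts into the rate $n^{-1/\gamma}$. This is slower than $r_n$ for every $\gamma\in(1,2)$. At $\gamma=3/2$, stability gives $n^{-2/3}$, \as{Entropy} gives $n^{-1}$, and the optimal entropy-free rate is $n^{-3/4}$.

The proofs use neither chaining nor stability of $m_n$. We condition on the bad event and take conditional barycenters of the estimator given the first $k$ observations. Exchangeability and \as{Growth} force the moments of this martingale to satisfy a difference inequality. Its solutions explode before time $n/2$ unless the bad event is unlikely.

Several ingredients are borrowed. The martingales are those of \cite{Stu02}. Lemma \ref{lem:conv} is a metric form of Pisier's martingale inequality \cite{Pis75}, cf.\ \cite{MN13}. Conditioning on the event to be bounded is familiar from \cite{Mar96}. Our counterexample uses coordinates indexed by sets of possible observations, in the spirit of \cite{Fel16}.

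\subsection{Outline}
Section \ref{sec:abs} treats general convex cost functions. Section \ref{sec:app} applies the result to transformed Fréchet means and discusses optimality. The proofs are in Appendices \ref{app:abs} to \ref{app:low}.

\section{Abstract Results}\label{sec:abs}
\subsection{Setting}
Let $(\Q,d)$ be a separable Hadamard space and $\mathcal Y$ a measurable space. Let $Y,Y',Y_1,\dots,Y_n$ be independent and identically distributed in $\mathcal Y$. The cost function $\mf c\colon\mathcal Y\times\Q\to\R$ is measurable in its first argument, and continuous and geodesically convex in its second. Put $F(q):=\E[\mf c(Y,q)]$ and $F_n(q):=\frac1n\sum_i\mf c(Y_i,q)$.

\subsection{Rate of Convergence of the Minimal Value}
We use the assumptions of \cite{Sch19} other than \as{Entropy}, and need them only on a closed ball $\B:=\mathrm B_\rho(m)$, where $\rho\in(0,\infty]$.
\begin{assumptions}\leavevmode
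\begin{description}[font=\normalfont\ttfamily]
\item[Existence:] $\E|\mf c(Y,q)|<\infty$ for all $q$. The function $F$ has a minimizer $m$, and $F_n$ has a minimizer $m_n$ that is a measurable function of the sample.
\item[Growth:] There are $\gamma>1$ and $\cg>0$ with $F(q)-F(m)\geq\cg\,d(m,q)^\gamma$ for $q\in\B$.
\item[Weak Quadruple:] There is a measurable $\mf a\colon\mathcal Y^2\to[0,\infty)$ such that, for $y,z\in\mathcal Y$ and $q,p\in\B$,
\[\mf c(y,q)-\mf c(z,q)-\mf c(y,p)+\mf c(z,p)\leq\mf a(y,z)\,d(q,p).\]
\item[Moment:] $\mf M(2)<\infty$, where $\mf M(\zeta):=\E[\mf a(Y,Y')^\zeta]$ for $\zeta\geq2$ and $\mf M(\zeta):=\mf M(2)^{\zeta/2}$ for $\zeta\in[1,2]$.
\end{description}
\end{assumptions}
Let $A(y):=\E[\mf a(y,Y')]$, $\sigma^2:=\E[A(Y)^2]$, and $\gamma':=\gamma/(\gamma-1)$. All our tail bounds are expressed through a parameter $\theta\geq\max(2,\gamma')$ and the function
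\[
 T_n(a):=\Big(\frac{\theta\sigma^2}{na^2}\Big)^{\theta/2}+\theta^\theta\,n\,\E\Big[\min\Big(1,\frac{A(Y)}{na}\Big)^\theta\Big],\qquad a>0.
\]
This is a bound of Fuk--Nagaev type for the probability that an average of $n$ real variables, dominated by $A$, deviates from its mean by $a$.

\begin{theorem}[Convex cost functions]\label{thm:abs}
Assume \as{Existence}, \as{Growth}, \as{Weak Quadruple}, and \as{Moment}. There is a constant $C$, depending only on $\gamma$ and $\cg$, such that the following holds for all $n$ and all $\theta\geq\max(2,\gamma')$.
\begin{enumerate}
\item For all $\varepsilon>0$,
\[\PP\Big(F_n(m)-\inf_{\B}F_n\geq\varepsilon\Big)\leq C^\theta\,T_n\big(\varepsilon^{1/\gamma'}\big).\]
\item For all finite $s\in(0,\rho]$,
\[\PP\big(d(m,m_n)\geq s\big)\leq N\big(\mathrm B_s(m),s/4\big)\,C^\theta\,T_n\big(s^{\gamma-1}\big).\]
\end{enumerate}
\end{theorem}
Part (i) gives the rate $n^{-\gamma'/2}$. It is attained on $\R$ by $\mf c(y,q)=|q|^\gamma-yq$ with centered $Y$, for which the left-hand quantity is a multiple of $|\frac1n\sum_iY_i|^{\gamma'}$.

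Part (ii) needs a covering number at one scale only. Under \as{Entropy}, it replaces $\eta_{\beta,n}$ in \eqref{eq:old} by $n^{-1/2}$ for every $\beta$. That convexity reduces the role of covering numbers was observed, for excess risk in finite dimension, in \cite{CLY24}.

For general convex costs, the covering number in (ii) cannot be omitted. In the example of \cite{SSSS10}, $\mf c(y,q)=\|(y_jq_j)_j\|$ on $\ell^2$ with fair coin flips $y_j\in\{0,1\}$. All four assumptions hold with $m=0$ and $\rho=1$, yet $F_n$ almost surely has minimizers of norm $1$.

\section{Application of the Abstract Results}\label{sec:app}
From now on, $\mathcal Y=\Q$ and $\mf c(y,q)=\tau(d(y,q))-\tau(d(y,o))$, where $o\in\Q$ is fixed and $\tau$ is convex and strictly increasing. Let $\psi$ be the left derivative of $\tau$, with $\psi(0):=0$.

For $\rho<\infty$, \as{Weak Quadruple} always holds with $\mf a(y,z)=\psi(d(y,m)+\rho)+\psi(d(z,m)+\rho)$. For $\tau(x)=x^\alpha$ with $\alpha\in[1,2]$, it holds for $\rho=\infty$ with $\mf a=2^{2-\alpha}\alpha\,d^{\alpha-1}$ \cite[Theorem 3]{Sch19}.

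\subsection{Rate of Convergence in Probability}
The constants depend on the scale of $Y$ through a number $D\geq\max(1,\sigma)$ with
\[\PP\big(1/D\leq d(Y,m)\leq D\big)\geq1/D.\]
Such a number exists unless $Y=m$ almost surely, in which case $m_n=m$. Define
\[\ell(s):=s\quad\text{if }\gamma\geq2,\qquad \ell(s):=\min\big(s,s^{2/\gamma}\big)\quad\text{if }\gamma<2.\]

\begin{theorem}[Convergence rate without entropy]\label{thm:main}
Assume \as{Existence}, \as{Growth}, \as{Weak Quadruple}, and \as{Moment}. There is a constant $C$, depending only on $\gamma,\cg,\tau,D$, such that
\[\PP\big(d(m,m_n)\geq s\big)\leq C^\theta\,T_n\big(\ell(s)^{\gamma-1}\big)\]
for all $n$, all $\theta\geq\max(2,\gamma')$, and all finite $s\in(0,\rho]$.
\end{theorem}
In the next two corollaries, the same assumptions are in force, and $c$ depends only on $\gamma,\cg,\tau,D,\zeta$.

\begin{corollary}\label{cor:tail}
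Let $s\in(0,\rho]$ be finite, $a:=\ell(s)^{\gamma-1}$, and $P:=\PP(d(m,m_n)\geq s)$.
\begin{enumerate}
\item For $\zeta\geq1$, we have $P\leq c\,\mf M(\zeta)(\sqrt n\,a)^{-\zeta}$. In particular, \eqref{eq:rate} holds.
\item If $A\leq D$ almost surely and $s\leq1$, then $P\leq c\exp(-na^2/c)$.
\end{enumerate}
\end{corollary}

\subsection{Rate of Convergence in Expectation}
\begin{corollary}\label{cor:exp}
For $\zeta\geq2$,
\[\E\Big[\ell\big(\min(d(m,m_n),\rho)\big)^{\zeta(\gamma-1)}\Big]\leq c\,\mf M(\zeta)\,n^{-\zeta/2}.\]
\end{corollary}
The bounds in expectation in \cite[Corollary 2, Theorem 4]{Sch19} need an entropy condition, and in addition either a strictly higher moment or a logarithmic factor.

\subsection{Power Fréchet Mean and Median}
Let $\tau(x)=x^\alpha$. For $\alpha\in[1,2]$, \as{Moment} asks for a finite moment of order $2\alpha-2$. For the median it is void, and Corollary \ref{cor:tail}(ii) applies. So \as{Growth} alone gives the rate \eqref{eq:rate} for the median, with exponential tails and without a bow tie condition. Sufficient conditions for \as{Growth} are given in \cite{Sch25a}.

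If \as{Growth} with $\gamma<2$ comes from mass near $m$, then nothing is lost in infinite dimension. The following result was proved in \cite{Sch25b} for finite-dimensional spaces.

\begin{corollary}\label{cor:ball}
Let $1<\alpha<\gamma<2$ and $\tau(x)=x^\alpha$. Assume \as{Existence}, $\E[d(Y,m)^{2\alpha-2}]<\infty$, and $\PP(d(Y,m)\leq x)\geq b\,x^{\gamma-\alpha}$ for some $b>0$ and all small $x>0$. Then $d(m,m_n)=\mathbf O_{\PP}(n^{-1/(2(\gamma-1))})$.
\end{corollary}

\subsection{Optimality}
For $\gamma\geq2$, the rate \eqref{eq:rate} is attained by the median on $\R$. Take the density $\frac{\gamma-1}2|y|^{\gamma-2}$ on $[-1,1]$. Then $F(q)-F(0)=|q|^\gamma/\gamma$ for $|q|\leq1$. For odd $n$, the variable $|m_n|^{\gamma-1}$ is the modulus of the median of a uniform sample on $[-1,1]$, and so has order $n^{-1/2}$. For $\gamma<2$, high dimension is needed.

\begin{theorem}[Lower bound]\label{thm:low}
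Let $\gamma\in(1,2)$ and let $\tau$ be convex and strictly increasing. There are positive constants $c,\cg,D,n_0$, depending only on $\gamma$ and $\tau$, with the following property. Call $(\Q,Y)$ \emph{admissible} if it satisfies the assumptions of Theorem \ref{thm:main} with these $\gamma,\cg,D$, with $\rho=1$, and with constant $\mf a$.
\begin{enumerate}
\item For every $n\geq n_0$, there is an admissible $(\Q,Y)$ with
\[\PP\big(d(m,m_n)\geq c\,n^{-\frac\gamma{4(\gamma-1)}}\big)\geq\tfrac12.\]
\item For every sequence $\delta_n\searrow0$, there is one admissible $(\Q,Y)$ with
\[\limsup_{n\to\infty}\PP\big(d(m,m_n)\geq\delta_n\,n^{-\frac\gamma{4(\gamma-1)}}\big)=1.\]
\end{enumerate}
Both statements hold for every choice of the minimizer $m_n$.
\end{theorem}
For $\tau(x)=x^2$, we always have $F(q)-F(m)\geq d(m,q)^2$, so these examples satisfy \as{Growth} on all of $\Q$. They therefore meet every hypothesis of \cite[Corollary 5]{Sch19} except \as{Entropy}.

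\section{Further Research}
Our results use convexity. The theorem of \cite{Sch19} also covers nonconvex problems, where we make no claim. We have not optimized constants, and for $\tau(x)=x^2$ and $\gamma=2$ those of \cite{Sch26,BBS26} are better. If \as{Growth} holds with exponent $1$, then it holds locally with every $\gamma>1$, so the error decays faster than any power of $n$. We have not determined the exact rate in that case.

\begin{appendices}
\section{Proof of Theorem \ref{thm:abs}}\label{app:abs}
Write $|q|:=d(m,q)$, $A_i:=A(Y_i)$, and
\[f_y(q):=\mf c(y,q)-\mf c(y,m),\qquad f:=F-F(m),\qquad h_y:=f-f_y.\]
Then $h_y(m)=0$ and $\E[h_Y(q)]=0$. Taking the expectation over $z$ in \as{Weak Quadruple} gives
\begin{equation}\label{eq:lip}
 |h_y(q)-h_y(p)|\leq A(y)\,d(q,p)\qquad\text{for }q,p\in\B.
\end{equation}
In particular, the convex function $f$ is continuous on $\B$. The function $T_n$ is nonincreasing, and
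\begin{equation}\label{eq:T}
 T_n(a/\lambda)\leq\lambda^\theta T_n(a)\ \ (\lambda\geq1),\qquad T_{n-1}\leq2^\theta T_n,\qquad n\,\PP(A_1>na)\leq T_n(a).
\end{equation}
Constants $c,C>0$ may change from line to line. They never depend on $n$ or $\theta$.

\subsection{Two Auxiliary Lemmas}
We use Rosenthal's inequality in the form of \cite[Theorem 4.1]{Pin94}. For independent centered real variables $\xi_i$ and $\theta\geq2$, with a universal constant $C$,
\[\E\Big|\sum_i\xi_i\Big|^\theta\leq C^\theta\Big(\Big(\theta\sum_i\E\xi_i^2\Big)^{\theta/2}+\theta^\theta\sum_i\E|\xi_i|^\theta\Big).\]

\begin{lemma}\label{lem:noise}
Let $g$ be measurable with $|g|\leq A$. Let $n/2\leq l\leq n$, $a\geq\sigma/\sqrt n$, and $G_l:=\{\max_{i\leq l}A_i\leq na\}$. Put $\xi:=\frac1l\sum_{i\leq l}g(Y_i)-\E g(Y)$ and $W:=\frac1n(\sum_{i\leq n}A_i^2)^{1/2}$. Then, with a universal constant $C_0$,
\[\E[|\xi|^\theta\ind_{G_l}]\leq(C_0a)^\theta T_n(a),\qquad\E[W^\theta\ind_{G_n}]\leq(C_0a)^\theta T_n(a).\]
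Moreover, $\PP(|\xi|\geq a)\leq C^\theta T_n(a)$ for all $a>0$.
\end{lemma}
\begin{proof}
On $G_l$, we may replace $g(Y_i)$ by $g(Y_i)\ind_{A_i\leq na}$. This changes the mean by at most $\sigma^2/(na)\leq\sigma/\sqrt n$. Rosenthal's inequality for the centered truncated variables gives the first bound.

For the second, apply it to $\epsilon_iA_i\ind_{A_i\leq na}$ with independent random signs $\epsilon_i$, and use $(\sum_ix_i^2)^{\theta/2}\leq\E|\sum_i\epsilon_ix_i|^\theta$. The last claim follows from Markov's inequality and \eqref{eq:T}. It is trivial for $a<\sigma/\sqrt n$, because then $T_n(a)\geq1$.
\end{proof}

A bounded random variable $Z$ in a Hadamard space has a unique barycenter $z$, the minimizer of $\E[d(Z,\cdot)^2]$. We need three facts from \cite[Proposition 4.4, Theorems 6.2 and 6.3]{Stu03}. First, $\E[d(Z,q)^2]\geq d(z,q)^2+\E[d(Z,z)^2]$ for all $q$. Second, $\phi(z)\leq\E[\phi(Z)]$ for lower semicontinuous convex $\phi$ with $\phi(Z)$ integrable. Third, $z$ depends on the law of $Z$ in a $1$-Lipschitz way for the $1$-Wasserstein distance, and hence measurably.

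\begin{lemma}\label{lem:conv}
Let $p\in(1,2]$, $R:=|z|$, and $\Delta:=d(z,Z)$. Then
\[\E|Z|^p-R^p\geq2^{p-3}p(p-1)\,\E\big[\Delta^2R^{p-2}\ind_{0<\Delta\leq R}+\Delta^p\ind_{\Delta>R}\big].\]
\end{lemma}
\begin{proof}
Realize the triangle $m,z,Z$ in the Euclidean plane as $0,u,u+w$. The Hessian of $\|x\|^p$ is at least $p(p-1)\|x\|^{p-2}$. So Taylor's formula gives
\[|Z|^p\geq R^p+pR^{p-2}\langle u,w\rangle+\tfrac12p(p-1)\Delta^2(R+\Delta)^{p-2},\]
where terms with $R=0$ or $\Delta=0$ as a factor are read as $0$. We have $2\langle u,w\rangle=|Z|^2-R^2-\Delta^2$, which has nonnegative expectation by the first fact. Finally, $R+\Delta\leq2\max(R,\Delta)$.
\end{proof}

\subsection{The Martingale Argument}
\begin{proposition}\label{prop:key}
Let $X$ be a bounded $\B$-valued random variable, which may depend on the sample in any way. Let $\phi\colon\Q\to\R$ be convex and $1$-Lipschitz with $\phi(m)=0$. Let $r\geq0$ and $\varepsilon>0$. Under the assumptions of Theorem \ref{thm:abs},
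\[\PP\Big(\phi(X)\leq-r,\ \ F_n(X)-F_n(m)\leq\tfrac12\cg r^\gamma-\varepsilon\Big)\leq C^\theta T_n\big(\varepsilon^{1/\gamma'}\big),\]
where $C$ depends only on $\gamma$ and $\cg$.
\end{proposition}
\begin{proof}
Put $a:=\varepsilon^{1/\gamma'}$. We may assume $a\geq\sigma/\sqrt n$. Let $E$ be the intersection of the event in the statement with $G_n$, and let $\pi:=\PP(E)$. By \eqref{eq:T}, it suffices to show $\pi\leq C^\theta T_n(a)$, and we may assume $\pi>0$. Put
\[p:=\min(\gamma,2),\qquad p':=\frac p{p-1}\leq\theta,\qquad v:=C_0\,a\,\big(T_n(a)/\pi\big)^{1/\theta}.\]
We have to prove $a\leq Cv$.

\emph{Step 1: change of measure.}
Condition on $E$ and permute the sample uniformly at random, keeping $X$ fixed. Denote expectation under the resulting law of $(X,Y_1,\dots,Y_n)$ by $\tE$. This law is invariant under permutations of the $Y_i$. For every nonnegative function $H$ of the sample,
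\begin{equation}\label{eq:dom}
 \tE[H]\leq\pi^{-1}\E[H\ind_{G_n}].
\end{equation}
In particular, Lemma \ref{lem:noise} gives $\tE[W^{p'}]\leq v^{p'}$.

\emph{Step 2: the martingale.}
Let $K:=\lceil n/2\rceil$ and $x_{K+1}:=X$. For $k=K,\dots,0$, let $x_k\in\B$ be the barycenter of the conditional law of $x_{k+1}$ given $Y_1,\dots,Y_k$, under the new measure. Put
\[\Delta_k:=d(x_{k-1},x_k),\qquad u_k:=\tE|x_k|^p,\qquad\delta_k:=u_k-u_{k-1}.\]
Lemma \ref{lem:conv} shows $\delta_k\geq0$. The point $x_0$ is deterministic, and Jensen's inequality gives $|x_0|\geq-\phi(x_0)\geq r$. Hence $u_k\geq r^p$.

On $E$, the quantities $A_i$ and $f(X)=F_n(X)-F_n(m)+\frac1n\sum_ih_{Y_i}(X)$ are bounded. So is $f(x_k)$, by Jensen's inequality, and all expectations below are finite.

Fix $1\leq k\leq K$. The convex function $f_{Y_k}$ is determined by $Y_1,\dots,Y_j$ for each $j\geq k$. Repeated use of Jensen's inequality, followed by exchangeability, gives
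\[\tE[f_{Y_k}(x_k)]\leq\tE[f_{Y_k}(X)]=\tE[F_n(X)-F_n(m)]\leq\tfrac12\cg r^\gamma-\varepsilon.\]
On the other hand, \as{Growth} and $\gamma\geq p$ give $\tE[f(x_k)]\geq\cg u_k^{\gamma/p}\geq\frac12\cg(u_k^{\gamma/p}+r^\gamma)$. Subtracting and using \eqref{eq:lip}, we obtain
\begin{equation}\label{eq:basic}
 \varepsilon+\tfrac12\cg u_k^{\gamma/p}\leq\tE[h_{Y_k}(x_k)]\leq\tE[h_{Y_k}(x_{k-1})]+\tE[A_k\Delta_k].
\end{equation}

\emph{Step 3: the right-hand side.}
Write $R:=|x_{k-1}|$ and $l:=n-k+1\geq n/2$. Since $x_{k-1}$ is a function of $Y_1,\dots,Y_{k-1}$, exchangeability gives
\[\tE[h_{Y_k}(x_{k-1})]=\tE[R\,\xi],\qquad\xi:=\frac1l\sum_{i\geq k}\frac{h_{Y_i}(x_{k-1})}R,\]
with $\xi:=0$ if $R=0$. Under the original measure, and given $Y_1,\dots,Y_{k-1}$, this is an average of independent centered variables dominated by $A_i$. By Lemma \ref{lem:noise} and \eqref{eq:dom}, $\tE|\xi|^\theta\leq v^\theta$. Hölder's inequality yields $\tE[R\xi]\leq v\,u_k^{1/p}$.

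Exchangeability and Hölder's inequality also give
\[\tE[A_k^2R^{2-p}]\leq2n\,\tE[W^2R^{2-p}]\leq2nv^2u_k^{(2-p)/p},\qquad
 \tE[A_k^{p'}]\leq\tfrac1n\tE[(nW)^{p'}]\leq n^{p'-1}v^{p'}.\]
Now use the Cauchy--Schwarz inequality on $\{\Delta_k\leq R\}$ and Hölder's inequality on $\{\Delta_k>R\}$. Together with Lemma \ref{lem:conv}, applied conditionally, they show
\[\tE[A_k\Delta_k]\leq Cv\,(n\delta_k)^{1/2}u_k^{1/p-1/2}+Cv\,(n\delta_k)^{1/p}\leq Cv\,(u_k+n\delta_k)^{1/p}.\]

\emph{Step 4: explosion.}
Put $z_k:=\varepsilon^{p/\gamma}+u_k$. The left-hand side of \eqref{eq:basic} is at least $c\,z_k^{\gamma/p}$. Hence, for a constant $C_1$,
\[z_k^\gamma\leq C_1v^p\big(z_k+n(z_k-z_{k-1})\big),\qquad1\leq k\leq K.\]
Suppose $z_0^{\gamma-1}>2C_1v^p$. As $z_k\geq z_0$, we then have $z_k^\gamma\leq2C_1v^pn(z_k-z_{k-1})$. Convexity of $z\mapsto z^{1-\gamma}$ gives $z_{k-1}^{1-\gamma}-z_k^{1-\gamma}\geq(\gamma-1)z_k^{-\gamma}(z_k-z_{k-1})$. Therefore
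\[\gamma-1\leq2C_1v^pn\big(z_{k-1}^{1-\gamma}-z_k^{1-\gamma}\big).\]
Summing over $k\leq K$ yields $z_0^{\gamma-1}\leq4C_1v^p/(\gamma-1)$. So $z_0^{\gamma-1}\leq Cv^p$ in either case. Since $a^p=\varepsilon^{p(\gamma-1)/\gamma}\leq z_0^{\gamma-1}$, we conclude that $a\leq Cv$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:abs}]
(i) Let $X$ minimize $F_n$ among the first $j$ points of a dense sequence in $\B$. Apply Proposition \ref{prop:key} with $\phi=0$, $r=0$, and $\varepsilon/2$ in place of $\varepsilon$. Then let $j\to\infty$ and use \eqref{eq:T}.

(ii) If $|m_n|\geq s$, let $X_s$ be the point at distance $s$ from $m$ on the geodesic to $m_n$. Otherwise put $X_s:=m$. By convexity,
\begin{equation}\label{eq:Xs}
 F_n(X_s)\leq F_n(m).
\end{equation}
If $|X_s|=s$ and $X_s\in\mathrm B_{s/4}(o)$, then $\phi:=d(o,\cdot)-d(o,m)$ satisfies $\phi(X_s)\leq-s/2$. Apply Proposition \ref{prop:key} with $r=s/2$ and $\varepsilon=\frac12\cg r^\gamma$, and sum over the balls of a cover.
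\end{proof}

\section{Proofs of Theorem \ref{thm:main} and its Corollaries}\label{app:main}
Let $y\neq m$, and let $q$ lie on the geodesic from $m$ to $y$, at a small distance $t$ from $m$. Since $f\geq0$, \eqref{eq:lip} gives $\tau(d(y,m))-\tau(d(y,m)-t)=-f_y(q)\leq A(y)t$. Hence
\begin{equation}\label{eq:psi}
 \psi(d(y,m))\leq A(y)\qquad\text{for all }y.
\end{equation}
Define positive constants, depending only on $\tau$ and $D$, by
\[w:=\psi\Big(\frac1{4D}\Big),\quad t_0:=\frac w{32D},\quad L:=\frac{2D^2}{t_0},\quad\eta:=\min\Big(\frac1{8D},\frac{t_0}{2L}\Big),\quad\kappa:=\frac{3w}{256D^2}.\]
Put $d_i:=d(Y_i,m)$ and $I:=\{i:1/D\leq d_i\leq D\}$. We call the sample \emph{regular} if $\#I\geq n/(2D)$ and $\frac1n\sum_iA_i\ind_{A_i>L}\leq t_0$.

The next lemma says that a distant competitor of $m$ either is closer to many observations, or forces a gain in $F_n$.

\begin{lemma}\label{lem:dich}
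Let the sample be regular. Let $|q|=s>0$ and $F_n(q)\leq F_n(m)$, and let $z$ be the midpoint of $m$ and $q$. Put $b_i:=d(Y_i,q)-d_i$. Then $b_i\leq-\eta s$ for at least $\eta n$ indices, or $F_n(m)-F_n(z)\geq\kappa s^2$.
\end{lemma}
\begin{proof}
Suppose that the first alternative fails. As $|b_i|\leq s$, we have $\frac1n\sum_ib_i^-\leq2\eta s$. Convexity of $\tau$ gives $\sum_i\psi(d_i)b_i\leq n(F_n(q)-F_n(m))\leq0$. With \eqref{eq:psi}, it follows that
\[\frac1n\sum_i\psi(d_i)b_i^+\leq\frac1n\sum_iA_ib_i^-\leq(t_0+2L\eta)s\leq2t_0s.\]
So at most $4t_0n/w=n/(8D)$ indices in $I$ have $b_i>s/2$. Fewer than $n/(8D)$ indices have $b_i\leq-\eta s$. Hence at least $n/(4D)$ indices $i\in I$ satisfy $|b_i|\leq s/2$.

Fix such an $i$ and put $\bar d:=d_i+b_i/2$. The triangle inequality gives $s\leq2\bar d\leq2D+s/2$. Thus $s\leq4D$ and $\bar d\leq2D$. Also $\bar d\geq d_i/2\geq1/(2D)$. The midpoint inequality of Hadamard spaces yields
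\[d(Y_i,z)^2\leq\bar d^{\,2}-\tfrac14(s^2-b_i^2)\leq(\bar d-e)^2,\qquad e:=\frac{3s^2}{32\bar d}\leq\frac{\bar d}2.\]
Therefore
\[\tfrac12\tau(d_i)+\tfrac12\tau(d(Y_i,q))-\tau(d(Y_i,z))\geq\tau(\bar d)-\tau(\bar d-e)\geq we\geq\frac{3ws^2}{64D}.\]
For all other indices, the left-hand side is nonnegative by convexity. Averaging over $i$ and using $F_n(q)\leq F_n(m)$ proves the second alternative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $X:=X_s$ be as in \eqref{eq:Xs}, and put $s_0:=(2D/\cg)^{1/(\gamma-1)}$.

\emph{Case $s\geq s_0$.} If $|m_n|\geq s$, then $\cg s^\gamma\leq f(X)\leq\frac1n\sum_ih_{Y_i}(X)\leq\frac sn\sum_iA_i$. Since $\E A_1\leq D$, the average of the $A_i$ exceeds its mean by at least $\frac12\cg s^{\gamma-1}$. Lemma \ref{lem:noise}, \eqref{eq:T}, and $\ell(s)\leq s$ give the claim.

\emph{Case $s<s_0$.} Here
\begin{equation}\label{eq:ell}
 \ell(s)^{\gamma-1}\leq C\min\big(1,\ s^{\gamma-1},\ s^{2/\gamma'}\big).
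\end{equation}
By \eqref{eq:psi}, $\sigma^2\geq w^2/D$. Hence $(\theta/n)^{\theta/2}\leq C^\theta T_n(1)$, which settles the case $n=1$. Let $n\geq2$. By Lemma \ref{lem:dich}, the event $|m_n|\geq s$ is covered by the following three events.

\emph{The sample is not regular.} Chernoff's bound gives
\[\PP\big(\#I<n/(2D)\big)\leq\mathrm e^{-n/(8D)}\leq(4D\theta/n)^{\theta/2}\leq C^\theta T_n(1).\]
Moreover, $\E[A_1\ind_{A_1>L}]\leq\sigma^2/L\leq t_0/2$. By Lemma \ref{lem:noise}, the second regularity condition also fails with probability at most $C^\theta T_n(1)$.

\emph{We have $F_n(m)-\inf_\B F_n\geq\kappa s^2$.} By Theorem \ref{thm:abs}(i), this has probability at most $C^\theta T_n(s^{2/\gamma'})$.

\emph{At least $\eta n$ of the events $E_j:=\{d(Y_j,X)-d_j\leq-\eta s\}$ occur.} This has probability at most $\eta^{-1}\max_j\PP(E_j)$. Put $r:=\eta s$ and $\varepsilon:=\frac14\cg r^\gamma$. Condition on $Y_j=y$, and let $F^{j}$ be the empirical objective of the other $n-1$ observations. If $A(y)\leq(n-1)\varepsilon/s$, then \eqref{eq:Xs}, $f\geq0$, and \eqref{eq:lip} give
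\[F^{j}(X)-F^{j}(m)\leq\frac{-f_y(X)}{n-1}\leq\frac{A(y)s}{n-1}\leq\tfrac12\cg r^\gamma-\varepsilon.\]
Apply Proposition \ref{prop:key} to these $n-1$ observations, with $\phi:=d(y,\cdot)-d(y,m)$. We obtain
\[\PP(E_j)\leq C^\theta T_{n-1}\big(\varepsilon^{1/\gamma'}\big)+\PP\big(A_1>(n-1)\varepsilon/s\big)\leq C^\theta T_n\big(s^{\gamma-1}\big).\]
The last step uses \eqref{eq:T}, as both $\varepsilon^{1/\gamma'}$ and $\varepsilon/s$ are constant multiples of $s^{\gamma-1}$.

Adding the three bounds and using \eqref{eq:ell} and \eqref{eq:T} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tail}]
(i) For $\zeta\geq2$, take $\theta=\max(\zeta,\gamma')$. Since $\min(1,x)^\theta\leq x^\zeta$ and $\sigma^\zeta\leq\E A_1^\zeta\leq\mf M(\zeta)$,
\begin{equation}\label{eq:poly}
 \min\big(1,C^\theta T_n(a)\big)\leq c\,a^{-\zeta}\big(\sigma^\zeta n^{-\zeta/2}+n^{1-\zeta}\E A_1^\zeta\big)\leq c\,\mf M(\zeta)(\sqrt n\,a)^{-\zeta}.
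\end{equation}
For $\zeta<2$, use $P\leq P^{\zeta/2}$ and the case $\zeta=2$.

(ii) For $2\leq\theta\leq n$, we have $n(\theta/n)^{\theta/2}\leq\theta$. Hence $T_n(a)\leq(4\theta D^2/(na^2))^{\theta/2}$. We may assume $C\geq1$ in Theorem \ref{thm:main}. Choose $\theta=na^2/(2\mathrm eCD)^2\leq n$. This gives $P\leq\mathrm e^{-\theta}$ if $\theta\geq\max(2,\gamma')$. Otherwise the claim is trivial for large $c$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:exp}]
Take $\theta=\max(\zeta+1,\gamma')$. The expectation is at most
\[\int_0^\infty\zeta a^{\zeta-1}\min\big(1,C^\theta T_n(a)\big)\,\mathrm da.\]
Since $\theta>\zeta$, the two terms of $T_n$ contribute at most $c\,\sigma^\zeta n^{-\zeta/2}$ and $c\,n^{1-\zeta}\E A_1^\zeta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ball}]
Choose $\epsilon\in(0,1)$ with $\kappa':=\frac12(1-\epsilon)^\alpha-(\frac12+\epsilon)^\alpha>0$. Let $|q|=s$, and let $z$ be the midpoint of $m$ and $q$. By convexity and the triangle inequality,
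\[\tfrac12d(y,m)^\alpha+\tfrac12d(y,q)^\alpha-d(y,z)^\alpha\geq\kappa's^\alpha\ind_{d(y,m)\leq\epsilon s}.\]
Taking expectations and using $F(z)\geq F(m)$ gives \as{Growth} with exponent $\gamma$ for a small $\rho$.

Now let $s=t\,n^{-1/(2(\gamma-1))}$ with $t>0$ fixed. Then $ns^{\gamma-\alpha}\to\infty$. With probability tending to $1$, at least $\frac12nb(\epsilon s)^{\gamma-\alpha}$ observations lie within $\epsilon s$ of $m$. If also $|m_n|\geq s$, then averaging the display over the sample, with $q=X_s$, gives $F_n(m)-F_n(z)\geq cs^\gamma$. By Theorem \ref{thm:abs}(i) and \eqref{eq:poly}, this has probability at most $Ct^{-2(\gamma-1)}$.
\end{proof}

\section{Proof of Theorem \ref{thm:low}}\label{app:low}
In this appendix, $\beta:=1/(\gamma-1)>1$, and constants depend only on $\gamma$ and $\tau$. We first construct convex sets in a Euclidean space, for which a small gain in the empirical objective is available only far from the origin. Then we turn distances to these sets into distances to points of a Hadamard space.

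\subsection{A Euclidean Building Block}
Let $J\geq2$ be an integer, $k\geq\max(144,\beta,2J^2)$, $r>0$, and $N:=\lceil k^3\rceil$. Let $H$ be the Euclidean space of vectors $q=(q_U)$, indexed by the sets $U\subseteq\{1,\dots,N\}$ with $\#U\leq2k$. Set $q_U:=0$ for larger sets. Define $\|q\|_*^2:=\sum_U(\#U+1)q_U^2$, and for $y\in\{1,\dots,N\}$,
\[\lambda_j^2:=\Big(1-\frac1J\Big)\frac{j+\beta}k,\qquad B_yq:=\big(\lambda_{\#U}\,q_U-q_{U\cup\{y\}}\big)_{U\not\ni y},\qquad C_y:=\ker B_y.\]
Choose $c_1$, depending only on $\beta$, with $\binom{j+\beta}j\leq c_1^2(j+1)^\beta$ for all $j\geq0$. Let
\[K:=\Big\{q\in H:\ \sum_{\#U\leq j}q_U^2\leq c_1^2r^2(j+1)^\beta\text{ for all }j\geq0\Big\}.\]

\begin{lemma}\label{lem:block}
There is $c_2>0$, depending only on $\beta$, such that the following holds for all $q\in H$ and all $S\subseteq\{1,\dots,N\}$ with $|\#S-k|\leq k/(2J)$.
\begin{enumerate}
\item $\frac1N\sum_yd(q,C_y)\geq\|q\|_*/(6\sqrt k)$.
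\item $d(q,K)\geq\|q\|/4$ or $\|q\|_*\geq c_2\,r^{1-\gamma}\|q\|^\gamma$.
\item There is $v\in K\cap\bigcap_{y\in S}C_y$ with $v_\emptyset=r$ and $\|v\|^2\leq r^2(2J)^\beta$.
\item If $\|q\|^2<c_2r^2J^\beta$, then $\sqrt k\,(r-q_\emptyset)^++\sum_{y\in S}d(q,C_y)\geq c_2\,r\sqrt k$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $j\leq2k$, we have $(j+1)/(2k)\leq\lambda_j^2\leq3$. Distinct entries of $B_yq$ involve distinct coordinates of $q$. So $B_y$ has norm at most $2$, and $\|B_yq\|\leq2d(q,C_y)$.

(i) Let $q^y$ be the restriction of $q$ to the sets containing $y$. Then $\|B_yq\|\geq\|q\|_*/\sqrt{2k}-3\|q^y\|$. Moreover,
\[\frac3N\sum_y\|q^y\|\leq3\sqrt{2k/N}\,\|q\|\leq\frac{\|q\|_*}{2\sqrt{2k}}.\]
The claim follows, as $4\sqrt2\leq6$.

(ii) Let $j\geq0$ be minimal with $c_1r(j+1)^{\beta/2}>\|q\|/4$. If $d(q,K)<\|q\|/4$, then the coordinates with $\#U<j$ have norm at most $\|q\|/2$. Hence
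\[\|q\|_*\geq\tfrac12\sqrt{j+1}\,\|q\|\geq\tfrac12\big(\|q\|/(4c_1r)\big)^{\gamma-1}\|q\|.\]

(iii) Let $M:=\#S\leq2k$ and $\pi_j:=\lambda_0\cdots\lambda_{j-1}$, with $\pi_0=1$. Put $v_U:=r\pi_{\#U}$ for $U\subseteq S$, and $v_U:=0$ otherwise. Then $B_yv=0$ for $y\in S$. The coordinates with $\#U=j\leq M$ have squared norm $r^2g_j$, where
\[g_j:=\binom Mj\pi_j^2=\binom{j+\beta-1}j\prod_{i<j}\frac{(1-1/J)(M-i)}k.\]
Each factor of the product is at most $1-1/(2J)$. For $i<J$, it is at least $(1-1/J)^2$. Thus
\[g_j\leq\binom{j+\beta-1}j\Big(1-\frac1{2J}\Big)^j,\qquad\text{and}\qquad g_j\geq\frac1{16}\binom{j+\beta-1}j\quad\text{for }j\leq J.\]
The upper bound gives $\sum_{i\leq j}g_i\leq\binom{j+\beta}j$ and $\sum_ig_i\leq(2J)^\beta$, as required.

(iv) Let $\mu_j$ be the mean of $q_U/\pi_j$ over all $U\subseteq S$ with $\#U=j$. Then $\mu_0=q_\emptyset$, and
\[\mu_j-\mu_{j+1}=\frac1M\sum_{y\in S}\ \sum_{U\subseteq S\setminus\{y\},\ \#U=j}\frac{(B_yq)_U}{\binom{M-1}j\pi_{j+1}}.\]
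We sum over $j$ and apply the Cauchy--Schwarz inequality for each $y$. Since $\binom{M-1}j\pi_{j+1}^2=(j+1)g_{j+1}/M$, we obtain, for all $j\leq J$,
\[|\mu_0-\mu_j|\leq\frac1M\sum_{y\in S}\|B_yq\|\Big(\sum_{i=1}^J\frac M{i\,g_i}\Big)^{1/2}\leq\frac C{\sqrt k}\sum_{y\in S}d(q,C_y).\]
Here we used $i\,g_i\geq c\,i^\beta$ and $\beta>1$. This is the step that needs $\gamma<2$. If the conclusion of (iv) fails and $c_2$ is small, then $\mu_j\geq r/2$ for all $j\leq J$. In that case
\[\|q\|^2\geq\sum_{j\leq J}g_j\mu_j^2\geq\frac{r^2}{64}\binom{J+\beta}J\geq c_2r^2J^\beta.\qedhere\]
\end{proof}

\subsection{The Space and the Distribution}
The construction has levels $l=1,2,\dots$, or a single level for part (i) of the theorem. Level $l$ has a mass $\omega_l$ and a sample size $n_l$, with $\omega_1=1/16$ and $\omega_{l+1}\leq\omega_l/2$. Let $\epsilon>0$ be a small constant, to be fixed below, and put
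\[k_l:=\omega_ln_l,\qquad r_l:=(\omega_l/n_l)^{\beta/2},\qquad J_l:=\big\lfloor\epsilon\,(n_l/\omega_l)^{1-\gamma/2}\big\rfloor.\]
For fixed $\omega_l$ and $n_l\to\infty$, we have $J_l\to\infty$ and $J_l^2/k_l\to0$. We take $n_l$ so large that Lemma \ref{lem:block} applies. Then
\begin{equation}\label{eq:scal}
 \frac{\omega_l}{\sqrt{k_l}}=\frac{\sqrt{k_l}}{n_l}=r_l^{\gamma-1},\qquad(\epsilon/2)^\beta r_l^\gamma\leq r_l^2J_l^\beta\leq\epsilon^\beta r_l^\gamma.
\end{equation}
Let $H_l,K_l,N_l,C_{l,y}$ be the objects of Lemma \ref{lem:block}, and let $\mathcal H:=\bigoplus_lH_l$ be the Hilbert sum. Put $\epsilon_0:=\psi(1)/(48\psi(2))$. We introduce countably many labels $y$. Each has a probability and a closed convex set $\mathcal C_y\subseteq\mathcal H$:
\begin{itemize}
\item for each $l$, $N_l$ \emph{link} labels of probability $\omega_l/N_l$, with the sets $\{p:p_l\in C_{l,y}\}$;
\item for each $l$, one \emph{pull} label of probability $\epsilon_0\omega_l/\sqrt{k_l}$, with the set $\{p:(p_l)_\emptyset\geq r_l\}$;
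\item four \emph{fence} labels of probability $1/16$, with the set $\mathcal K:=\{p:p_l\in K_l\text{ for all }l\}$;
\item ten \emph{neutral} labels with the set $\mathcal H$. They share the remaining probability equally, and it lies in $[\frac12,\frac34]$.
\end{itemize}
For each label, attach the strip $\mathcal C_y\times[0,1]$ to $\mathcal H$ along $\mathcal C_y\times\{0\}$. Let $\Q$ be the resulting length space. Gluing two CAT(0) spaces along a complete convex subspace gives a CAT(0) space \cite[Theorem II.11.1]{BH99}. Hence the union of $\mathcal H$ with finitely many strips is CAT(0), and so is $\Q$. A Cauchy sequence either stays in one strip eventually or approaches $\mathcal H$. So $\Q$ is a separable Hadamard space.

Let $\hat y:=(c_y,1)$, where $c_y$ is the projection of $0$ onto $\mathcal C_y$. Let $Y$ equal $\hat y$ with the probability of the label $y$. Put $m:=0$.

For $p\in\mathcal H$, we have $d(p,\hat y)=\min_{x\in\mathcal C_y}\big(\|p-x\|+(1+\|x-c_y\|^2)^{1/2}\big)$. Since projections are $1$-Lipschitz,
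\[1+d(p,\mathcal C_y)\leq d(p,\hat y)\leq1+d(p,\mathcal C_y)+\tfrac12\|p\|^2.\]
For $q=(p,t)$ in the strip of a label $z$, we have $\max(\|p\|,t)\leq d(m,q)\leq\|p\|+t$, and
\[d(q,\hat z)\geq1-t,\qquad d(q,\hat y)\geq1+\max\big(t,d(p,\mathcal C_y)\big)\quad\text{for }y\neq z.\]
For a probability vector $\mu$ on the labels, define
\[F_\mu(q):=\sum_y\mu_y\,\tau(d(q,\hat y)),\qquad\Phi_\mu(p):=\sum_y\mu_y\,\tau\big(1+d(p,\mathcal C_y)\big).\]
Call $\mu$ \emph{balanced} if all $\mu_y\leq\frac1{10}$ and the neutral labels have total weight at least $\frac13$. For balanced $\mu$, the preceding bounds give
\begin{equation}\label{eq:real}
 F_\mu\big((p,t)\big)\geq\Phi_\mu(p)+\tfrac18\psi(1)\,t,\qquad F_\mu(p)\leq\Phi_\mu(p)+\tfrac12\psi(4)\|p\|^2\quad\text{if }\|p\|\leq1.
\end{equation}
For the first inequality, the label $z$ loses at most $\psi(1)t$, and every other neutral label gains at least $\psi(1)t$. In particular, $F_\mu(m)=\Phi_\mu(0)$.

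Suppose that the weights of the link and pull labels of level $l$ are within a factor $2$ of their probabilities. By Lemma \ref{lem:block}(i), their contribution to $\Phi_\mu(p)-\Phi_\mu(0)$ is at least
\begin{equation}\label{eq:level}
 \frac{\omega_l}{\sqrt{k_l}}\Big(\frac{\psi(1)}{12}\|p_l\|_*-2\epsilon_0\psi(2)\|p_l\|\Big)\geq\frac{\psi(1)}{24}\,r_l^{\gamma-1}\|p_l\|_*\geq0.
\end{equation}

\subsection{Proof of the Lower Bound}
\begin{proof}[Proof of Theorem \ref{thm:low}]
\emph{Admissibility.} Let $\mu$ be the law of the label, which is balanced, and let $\|p\|\leq1$. The fence labels contribute at least $\frac14\psi(1)(\sum_ld(p_l,K_l)^2)^{1/2}$ to $\Phi_\mu(p)-\Phi_\mu(0)$. Each level with $d(p_l,K_l)<\|p_l\|/4$ contributes at least $c\|p_l\|^\gamma$, by \eqref{eq:level} and Lemma \ref{lem:block}(ii). As $1<\gamma<2$, these bounds add up to $\Phi_\mu(p)-\Phi_\mu(0)\geq c\|p\|^\gamma$.

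By \eqref{eq:real}, \as{Growth} holds on $\mathrm B_1(m)$. By convexity, $m$ then minimizes $F$. Finally, $d(Y,m)\in[1,2]$. So we can take $\mf a=2\psi(3)$ and $D=\max(2,2\psi(3))$. Empirical minimizers exist, because $F_n$ is convex, continuous, and coercive.

\emph{A typical sample.} Fix a level $l$, let $n=n_l$, and let $\hat\mu$ be the empirical law of the labels. We drop the index $l$ from $k,r,J,\omega$. Consider the following conditions.
\begin{itemize}
\item The vector $\hat\mu$ is balanced. On the levels below $l$, it is within a factor $2$ of $\mu$.
\item The link labels of level $l$ in the sample are distinct, and form a set $S$ with $|\#S-k|\leq k/(2J)$.
\item The pull label of level $l$ occurs at least $\epsilon_0\sqrt k/2$ times.
\item No label of a level above $l$ occurs.
\end{itemize}
For fixed $\omega_l$ and fixed lower levels, the first three conditions hold with probability tending to $1$ as $n_l\to\infty$, uniformly in the choice of the higher levels. This follows from Chebyshev's inequality, from $J^2/k\to0$, and from the bound $k^2/N_l\leq1/k$ on the probability of a repetition. The fourth condition fails with probability at most $4n_l\omega_{l+1}$.

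Assume that all four conditions hold. Let $v\in H_l\subseteq\mathcal H$ be the vector from Lemma \ref{lem:block}(iii). Write $m_n=(p,t)$, and suppose that $d(m,m_n)^2<c_2r^2J^\beta$. Then also $\|p_l\|^2<c_2r^2J^\beta$.

We compare $\Phi_{\hat\mu}(p)$ with $\Phi_{\hat\mu}(v)$. The point $v$ lies in the sets of all neutral and fence labels, and of all sampled labels of level $l$. The lower levels contribute at least as much at $p$ as at $v$, by \eqref{eq:level}. So Lemma \ref{lem:block}(iv) and \eqref{eq:scal} give
\[\Phi_{\hat\mu}(p)-\Phi_{\hat\mu}(v)\geq\frac{\psi(1)}n\Big(\frac{\epsilon_0}2\sqrt k\,\big(r-(p_l)_\emptyset\big)^++\sum_{y\in S}d(p_l,C_{l,y})\Big)\geq\frac{\psi(1)\epsilon_0c_2}2\,r^\gamma.\]
On the other hand, $\|v\|^2\leq(2\epsilon)^\beta r^\gamma\leq1$ for $\epsilon\leq\frac12$. So \eqref{eq:real} and the minimality of $m_n$ give
\[\Phi_{\hat\mu}(p)\leq F_{\hat\mu}(m_n)\leq F_{\hat\mu}(v)\leq\Phi_{\hat\mu}(v)+\tfrac12\psi(4)(2\epsilon)^\beta r^\gamma.\]
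Fix $\epsilon\leq\frac12$ with $\psi(4)(2\epsilon)^\beta<\psi(1)\epsilon_0c_2$. Then the two displays contradict each other. We conclude that
\[d(m,m_{n_l})\geq\big(c_2r^2J^\beta\big)^{1/2}\geq c\,(\omega_l/n_l)^{\frac\gamma{4(\gamma-1)}}.\]

\emph{Choice of parameters.} For (i), use one level with $n_1=n$. For (ii), proceed inductively. Given $\omega_l$, choose $n_l>n_{l-1}$ so large that the first three conditions fail with probability at most $1/l$, and that $\delta_{n_l}\leq c\,\omega_l^{\gamma/(4(\gamma-1))}$. Then put $\omega_{l+1}:=\min(\omega_l/2,\,1/(4ln_l))$. The bound in (ii) holds at $n=n_l$ with probability at least $1-2/l$.
\end{proof}
\end{appendices}

\end{document}
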